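\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\proof}{\smallskip\textbf{Proof. }}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{1.5\baselineskip}{0.5\baselineskip}{\large\bf\centering}}
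\renewcommand{\subsection}{\@startsection{subsection}{2}{5mm}{0.5\baselineskip}{-0.5em}{\bf}}
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{5mm}{0.5\baselineskip}{-0.5em}{\bf}}
\makeatother

\begin{document}

\begin{center}
{\Large\bf Landau-Ginzburg potentials and Frobenius manifolds\\ for Fano complete intersections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We partially compactify the standard Landau-Ginzburg potential of an arbitrary smooth Fano complete intersection $X\subset\bP^N$ of dimension at least three. The result is tame, and its Gauss-Manin system gives the initial conditions of the quantum cohomology of $X$, primitive classes included. Unless $X$ is a cubic threefold or an intersection of two quadrics, we prove that its Frobenius supermanifold is the big quantum cohomology of $X$.
\end{abstract}

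\section{Introduction}

Mirror symmetry attaches to a Fano variety $X$ a function $f$ on a non-compact manifold, its Landau-Ginzburg (LG) model. In the form described by Yu.~Manin \cite{Ma}, it asks for an isomorphism between two Frobenius manifolds: the big quantum cohomology of $X$ and the base of the universal deformation of $f$. For projective spaces this is a theorem of S.~Barannikov \cite{Ba2}.

V.~Gorbounov and M.~Smirnov \cite{GS} studied odd-dimensional quadrics, whose standard Laurent polynomial is one critical point short. They found the missing point on a partial compactification, showed that the extended function is cohomologically tame, and matched its initial conditions with those of quantum cohomology. They left open the isomorphism of Frobenius manifolds. X.~Hu \cite{Hu2} later obtained it for all quadrics, using another compactification. Quadrics are homogeneous, and for homogeneous spaces the quantum $D$-module has been identified with that of K.~Rietsch's mirror, first over the small quantum locus \cite{PRW,LT,Ch} and then over the big one \cite{HLYZZ}.

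We generalize in a different direction, to complete intersections of any multidegree. Here the mirror theorem for the ambient cohomology goes back to A.~Givental \cite{Gi1}; see \cite{RS} for its $D$-module form. Calabi-Yau compactifications of the standard potential were constructed in \cite{PS,Pr}, Hodge numbers were compared in \cite{PS,HL}, and N.~Sheridan \cite{Sh} proved homological mirror symmetry for hypersurfaces. The difficulty with Frobenius manifolds is the primitive cohomology. It is large, it may be odd, and the quantum cohomology is usually neither semisimple nor generated by divisors. Thus the initial conditions do not determine the Frobenius manifold by any of the usual reconstruction theorems. To our knowledge, the full isomorphism was not known in dimension at least three beyond quadrics.

\medskip

\textbf{Theorem.} {\it Let $X\subset\bP^N$ be a smooth Fano complete intersection of dimension $n\geq3$. Its standard potential extends to a function $f$ on an explicit smooth $n$-dimensional variety $Y$ with a volume form, and the following hold.

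(i) The function $f$ is tame, and its critical locus is proper.

(ii) The Brieskorn lattice of $f$ is free and its Birkhoff problem has a canonical solution. The resulting initial conditions are those of the quantum cohomology of $X$, on the whole of $H^*(X)$.

(iii) If $X$ is neither a cubic threefold nor an intersection of two quadrics, then the formal Frobenius supermanifold of $(Y,f)$ is isomorphic to the big quantum cohomology of $X$.}

\medskip

Parts (i) and (ii) extend the theorem of \cite{GS} to all multidegrees, although for quadrics $Y$ is not the affine variety used there. Non-isolated critical points have to be allowed, since isolated ones cannot produce odd classes. We do not prove (iii) in the two excluded cases, where the estimate \eqref{range} fails.

For (ii) we replace $Y$ by a toric variety of larger dimension and compute face by face, in the spirit of \cite{BM}. The primitive cohomology turns out to correspond to compact algebraic cycles in the zero fibre. For (iii) we use a Newton filtration, as in \cite{Ko,DS}, to bound the deformations along these cycles. On the side of $X$ we use Hu's reduction by the monodromy group \cite{Hu1}. Finally we show that the first discrepancy between the two potentials would create a pole in the quantum product of a blow-up of $V\times\bP^1$, where $V$ contains $X$ as a divisor. This step rests on H.~Iritani's decomposition theorem \cite{Ir1}. A blow-up of this kind was used for virtual localization in \cite{FL}.

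\section{Background and notation}

\subsection{Frobenius manifolds.}\label{frob}
All Frobenius manifolds are formal germs of supermanifolds with an Euler field $E$. We suppress the signs due to parity, and we take potentials $\Phi$ without terms of degree at most two. As in \cite{GS}, the \emph{initial conditions} are the data $(T,\cU,\cV,g,e)$ at the origin, with $\cU=E\circ$. We encode them in the module $T[\theta]$ with the operator
\begin{equation}\label{conn}
\nabla=\theta\partial_\theta+\cU/\theta-\cV
\end{equation}
and the pairing $g(a(-\theta),b(\theta))$. If $e$ is a cyclic vector for $\cU$, the initial conditions determine the germ \cite{HM2}. For polynomials $\varphi,\psi$, evaluated using the product $\circ$, one has \cite{HM1}
\begin{equation}\label{vir}
\Lie_{\varphi(E)}(\circ)=\varphi'(E)\circ,\qquad [\varphi(E),\psi(E)]=(\varphi\psi'-\psi\varphi')(E).
\end{equation}

\subsubsection{Lemma.}\label{free}
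{\it A finitely generated module over a power series ring is free if a spanning set of vector fields acts on it according to the Leibniz rule.}

\proof A non-zero relation among minimal generators vanishes at the origin. Applying a suitable vector field gives a non-zero relation of smaller order of vanishing, and this cannot continue indefinitely. $\blacksquare$

\subsection{Gauss-Manin systems.}
Let $Y$ be a smooth quasi-projective variety with a volume form $\omega$, and let $f$ be a function with proper critical locus. Let $\fg$ and $\cC$ be the Thom-Whitney cochains of an affine cover with values in polyvector fields and in differential forms. Denote their cochain differential by $\delta$. The algebra $\fg$ is supercommutative, and contraction gives $\cC=\fg\,\omega$. The \emph{Brieskorn lattice} and the \emph{Gauss-Manin system} are
$$
G_0=H(\cC[\theta],\dd),\qquad \dd=\delta+\theta d-df\wedge,\qquad G=G_0[\theta^{-1}].
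$$
On cochains of \emph{type} $(a,b)$, that is, $b$-cochains of $a$-forms, the connection is given by
$$
\nabla=\theta\partial_\theta+f/\theta+(b-a)/2.
$$

\subsubsection{Pairing.}
After $\theta$-adic completion, every class lifts to cohomology with supports in the critical locus. Let $S(\xi\omega,\eta\omega)\in\bC[[\theta]]$ be the Serre trace of $\xi(-\theta)\eta(\theta)$, where one factor is taken with proper support. Up to a sign depending on the type, this is the integral of the wedge product of the two forms. The pairing $S$ is flat, and it is non-degenerate on $H(\cC,\delta-df\wedge)$ by Serre duality. We allow ourselves to rescale $S$ by a constant, which amounts to rescaling $\omega$.

\subsubsection{Birkhoff problem.}\label{birk}
A \emph{solution} is a subspace $T$ with $G_0=T[\theta]$, on which $\nabla$ has the form \eqref{conn} and $S$ is constant. Let $\psi_\mu$ be the generalized $\mu$-eigenspace of $\nabla$ in $G\otimes\bC((\theta^{-1}))$. Let $\mathsf W$ be the weight filtration of the nilpotent operator $\nabla-\mu$ on it, centred at zero. We call $T$ \emph{canonical} if
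$$
T[[\theta^{-1}]]=\prod_\mu\mathsf W_{-2\mu}\psi_\mu .
$$
There is at most one such $T$. This is M.~Saito's choice of opposite filtration in the Hodge-Tate case, the one made in \cite{GS}.

\subsubsection{Tameness.}
We call $f$ \emph{tame} if there are an open embedding $j\colon Y\to\ol Y$ and a proper extension $\ol f\colon\ol Y\to\bA^1$ such that all vanishing cycles of $Rj_*\bC_Y$ are supported in $Y$. For isolated critical points this is cohomological tameness.

\subsection{The Frobenius manifold of a potential.}\label{bar}
We recall the Barannikov-Kontsevich construction \cite{BK,Ba1}; see also \cite{KKP,LW}. Its degeneration hypothesis holds when $G_0$ is free of finite rank, which we assume.

Let $R$ be a power series ring in even and odd variables. A \emph{deformation} of $f$ is an even series $\gamma$ in these variables, with coefficients in $\fg[\theta]$ and no constant term, such that $e^{\gamma/\theta}\dd e^{-\gamma/\theta}$ has no pole at $\theta=0$. This is the Maurer-Cartan equation for $f+\gamma|_{\theta=0}$, and it holds if $e^{-\gamma/\theta}\omega$ is a cocycle. The \emph{lattice} $\cG$ of $\gamma$ consists of the classes of cocycles $e^{-\gamma/\theta}\alpha$ with $\alpha\in\cC[[\theta]]\widehat\otimes R$. It lies in $(G\otimes\bC((\theta)))\widehat\otimes R$.

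There is a \emph{universal} deformation, whose linear term gives a basis of $G_0/\theta G_0$. Its lattice is unique up to an automorphism of $R$, self-dual for $S$, and stable under $\theta\nabla$ and $\theta\operatorname{Der}R$. Let $T$ be a solution of the Birkhoff problem containing $\omega$ as an eigenvector of $\cV$. There is a unique $\zeta\in\cG$ such that $\zeta-\omega$ has coefficients in $\theta^{-1}T[\theta^{-1}]$. The flat coordinate $\mathbf t\in T$ and the potential of the Frobenius manifold of $f$ are read off from it:
\begin{equation}\label{zeta}
\zeta=\omega-\frac{\mathbf t}{\theta}+\frac{\grad\Phi}{\theta^2}+\dots,\qquad
-\theta\,\partial_a\partial_b\zeta=\partial_{a\circ b}\zeta,\qquad (\nabla+E)\zeta\in\bC\zeta .
\end{equation}
The sections $\theta\partial_a\zeta$ form a basis of $\cG$ over $R[[\theta]]$.

\section{Construction of Landau-Ginzburg potentials}

Let $X\subset\bP^N$ have degrees $d=d_1\geq\dots\geq d_k\geq2$, with $k\geq1$. Fix $q\in\bC^*$ and put
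$$
n=N-k,\qquad r=N+1-\sum d_j\geq1,\qquad \nu=\sum(d_j-1)=n+1-r,\qquad m=n+2k .
$$

\subsection{Quantum cohomology of $X$.}\label{qh}
Let $H$ be the hyperplane class, and write $H^*(X)=A_X\oplus P_X$ for the ambient and primitive parts. We denote by $QH(X)$ the germ of big quantum cohomology at $(\log q)H$. If $r=1$, we shift this point by $q\prod d_j!$ along the identity.

The operators $\cU$ and $\cV$ preserve $A_X$ and vanish on $P_X$. For $r\geq2$ this follows from monodromy invariance and the grading; for $r=1$ see \cite{Hu1}. Put $\vartheta=(\nabla+n/2)/r$. The elements $\theta^i\vartheta^ie$ with $0\leq i\leq n$ form a basis of $A_X[\theta]$. By Givental's theorem \cite{Gi1}, $e$ is annihilated by
\begin{equation}\label{ode}
\vartheta^{n+1}-q\,\theta^{-r}\prod_{j=1}^k d_j\prod_{i=1}^{d_j-1}(d_j\vartheta-i).
\end{equation}

\subsection{Standard LG potential.}
This is the Laurent polynomial \cite{Gi1,HV}
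$$
f=y_1+\dots+y_{r-1}+\frac{q}{y_1\cdots y_{r-1}}\prod_{j=1}^k\frac{(x_{j1}+\dots+x_{jd_j})^{d_j}}{x_{j1}\cdots x_{jd_j}}
$$
on the torus of $\bA^{r-1}\times\prod\bP^{d_j-1}$. For $Q_3$ it is the standard potential of \cite{GS}.

\subsection{Compactification.}
Give $\bA^r\times\prod\bP^{d_j}$ the coordinates $y_1,\dots,y_r$ and $(x_{j1}:\dots:x_{jd_j}:z_j)$. The monomial $\Psi=\prod y_l\prod x_{ji}/\prod z_j^{d_j}$ has a reduced divisor of zeros. Take a component $U$ of this divisor, and blow up its intersection with a polar component. The exceptional divisor is not a zero of $\Psi$. The strict transform of $U$ is isomorphic to $U$, and the restriction of the polar divisor to it has strictly decreased. After finitely many such steps $U$ is disjoint from the poles, and we pass to the next component.

In the end $\Psi$ is a toric morphism to $\bP^1$. Its fibre $\cY$ over $q$ is a smooth toric variety, projective over $\bA^r$. It is a crepant resolution of the hypersurface $\prod y_l\prod x_{ji}=q\prod z_j^{d_j}$, because each centre has codimension two and multiplicity one. Define
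$$
Y=\{\phi_1=\dots=\phi_k=0\}\subset\cY,\qquad \phi_j=x_{j1}+\dots+x_{jd_j}-z_j,\qquad f=y_1+\dots+y_r .
$$
Each orbit of $\cY$ maps smoothly onto an orbit of $\prod\bP^{d_j}$. Hence $Y$ is smooth and transversal to the orbits. Where all $x_{ji}$ and $y_1,\dots,y_{r-1}$ are non-zero, the hypersurface is already smooth, so the crepant resolution does not change it. Thus $Y$ contains the standard torus as a dense open set, and $f$ extends the standard potential. By adjunction, the invariant form of the torus extends to a volume form $\omega$ on $Y$.

\subsubsection{Lemma.}
{\it Part (i) of the Theorem holds.}

\proof The action $(y_a,y_b)\mapsto(cy_a,c^{-1}y_b)$ preserves $Y$, and its generator $\xi$ satisfies $\xi f=y_a-y_b$. So all $y_l$ equal $f/r$ at a critical point. There are finitely many critical values and $Y\to\bA^r$ is proper, so the critical locus is proper.

Choose a smooth toric completion $\ol\cY$ mapping to $\bP^r$, where $\bA^r=\{y_0\neq0\}$. Let $\ol Y\subset\ol\cY\times\bA^1_t$ be the closure of the graph of $f$. At a point of $\ol Y\setminus Y$ the homogeneous coordinates satisfy $y_0=0=y_1+\dots+y_r$, so $y_a\neq y_b$ for some $a,b\geq1$. The field $\partial_t+\frac{y_0}{y_a-y_b}\xi$ is regular near this point, and it is tangent to the graph and to $\{y_0=0\}$. Its flow trivializes the pair $(\ol Y,Y)$ locally over $\bA^1$. Hence there are no vanishing cycles at this point. $\blacksquare$

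\subsection{A toric model.}
Let $Z$ be the total space over $\cY$ of the sum of the $k$ tautological line bundles. It has dimension $m$, and the $y_l,x_{ji},z_j$ are functions on it. Rename the $y_l$ and $x_{ji}$ as $x_0,\dots,x_N$. Then $Z$ is a projective toric resolution of the normal hypersurface
$$
Z_0=\{x_0\cdots x_N=q\,z_1^{d_1}\cdots z_k^{d_k}\}\subset\bA^{m+1}.
$$
The resolution is crepant: passing to the $j$-th tautological bundle blows up a centre of codimension $d_j+1$ and multiplicity $d_j$. The volume form of $Z$ is $\Omega=z_1\cdots z_k\,\Omega_{\log}$, where $\Omega_{\log}$ is torus invariant. On $Z$ we have the Hori-Vafa potential
$$
W=x_0+\dots+x_N-z_1-\dots-z_k .
$$

\subsubsection{Lemma.}\label{knorrer}
{\it The Brieskorn lattices of $(Y,f)$ and $(Z,W)$ are isomorphic. The isomorphism respects $\nabla$, the classes of the volume forms, and the pairings up to a constant. If the Brieskorn lattices are free, it also identifies the lattices of the universal deformations.}

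\proof See Appendix A. $\blacksquare$

\smallskip
From now on we work with $(Z,W,\Omega)$.

\section{Gauss-Manin system of $W$}

\subsection{Notation.}
We write the characters of the torus of $Z$ as Laurent monomials $w=x^az^b$, and denote by $K$ the monoid of those regular on $Z$. The fan of $Z$ is the cone over a unimodular triangulation of the Cayley polytope $\Delta$ of the simplices $d_j\Delta_N$. A monomial in $K$ is \emph{interior} if it is divisible by $z_1\cdots z_k$. Any other monomial in $K$ has a unique expression with non-negative exponents, and its set of variables $I$ omits some $x_i$ and some $z_j$. Such sets $I$ correspond to the non-empty faces $\Delta_I=\Delta\cap I^\perp$.

Ishida's complex \cite[Ch.~3]{Od} resolves $\Omega_Z^\bullet$ by logarithmic forms on the orbit closures, and its terms have no higher cohomology. We may therefore replace $\cC[\theta]$, formed with the toric affine cover, by
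$$
C=\bigoplus_\tau\bC[\theta][K\cap\tau^\perp]\otimes{\textstyle\bigwedge^\bullet}\tau^\perp .
$$
Here $\tau$ runs over the cones, $\delta$ is the residue, and $\bigwedge^i\tau^\perp$ has type $(i+\dim\tau,\dim\tau)$. Let $C_{\log}$ be the quotient given by $\tau=0$, and $C_+$ the kernel of $C\to C_{\log}$. Let $C_{\rm int}$ be the subcomplex of interior monomials, and $C_\partial=C/C_{\rm int}$. A bar denotes reduction modulo $\theta$. If $\tau$ meets the interior of $\Delta$, then the element $1_\tau$ is the cycle class of a compact orbit closure, and $\dd1_\tau=\nabla1_\tau=0$.

Put
$$
v_j(x^az^b)=\sum a_i+\sum b_i+rb_j/d_j,\qquad v=\min_j v_j .
$$
If $\alpha$ has character $w$ and type $(a,b)$, define its \emph{weight} by
$$
\wt(\theta^i\alpha)=i+v(w)+(b-a)/2 .
$$
Then $\dd$ raises weights by at least $1/2$. The comparison maps between $\cC[\theta]$ and $C$ preserve characters and types, so they are filtered quasi-isomorphisms. On non-interior monomials of $K$ the function $v$ is the degree. Hence $C_\partial$ and $C_+$ are graded by weight.

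\subsubsection{Lemma.}\label{pieces}
{\it (i) $H(C_{\rm int})$ and $H(C_{\log})$ are free of rank $N+1$ and lie in degree $m$. Modulo $\theta$ they are $J\Omega$ and $J\Omega_{\log}$, where
$$
J=\bC[h]\big/\big(h^{N+1}-q\textstyle\prod d_j^{d_j}\,h^{N+1-r}\big),\qquad x_i=h,\quad z_j=d_jh .
$$
The cohomology of $\gr C_{\rm int}$ also lies in degree $m$.

(ii) $H(C_\partial)$ is finitely generated. It has weights $\geq0$, and so does $H(\ol C_\partial)$. The operator $\nabla-\mu$ is nilpotent on the part of weight $\mu$ of $H(C_\partial)[\theta^{-1}]$.

(iii) $H(\ol C_+)$ has weights $\leq0$, and its part of weight $0$ is spanned by the $1_\tau$.

(iv) The Euler characteristic of $\ol C$ is $(-1)^n$ times that of $X$.}

\proof (i) Modulo $\theta$ both are Koszul complexes on $\cO(Z_0)$ for the $m$ linear forms $\xi W$, where $\xi$ runs over a basis of invariant vector fields. These forms define $J$. They remain a regular sequence on the graded ring $\bC[x,z]/(x_0\cdots x_N)$ of the degree filtration. This gives the first two claims.

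Define the index of an interior monomial as the least $j$ for which $v_j=v$. In $\gr C_{\rm int}$, multiplying a monomial of index $j$ by $z_j$ gives zero or raises the index, while the other $m$ variables preserve it. The monomials of index $j$ are the lattice points of a half-open simplicial cone spanned by those $m$ variables. They therefore span a free module over the polynomial ring in them. On this module the $\xi W$ act as a basis of the linear forms, which proves the last claim.

(ii) Filter by the set of variables $I$. Let $Z_I$ be the toric variety of the triangulated face $\Delta_I$, taken in the lattice it spans. The piece for $I$ is the tensor product of the invariant part of Ishida's complex of $Z_I$ with the complexes
$$
\theta d\mp dx\colon\ x\,\bC[\theta,x]\to\bC[\theta,x]\,dx,\qquad x\in I .
$$
Its cohomology is $\bC[\theta]\bigwedge_{x\in I}dx\otimes H^*(Z_I)$, and similarly modulo $\theta$. Since $Z_I$ is smooth and semiprojective, $H^*(Z_I)$ is generated by divisor classes \cite{HS}, so it has types $(b,b)$. Thus the generators have weight $|I|/2$, and $\nabla$ acts on them by $|I|/2$.

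(iii) Filter by $\dim\tau$. For $\tau\neq0$, the ring $\bC[K\cap\tau^\perp]$ is polynomial in a set of variables $I$, and $W$ is their sum with signs. The cohomology of this piece consists of the constant forms divisible by $\bigwedge_{x\in I}d\log x$. Such an $i$-form has weight $-i/2$, and $i=0$ forces $I=\emptyset$.

(iv) By the proof of (ii), the Euler characteristic of $\ol C_\partial$ is $\sum(-1)^{|I|}\operatorname{vol}\Delta_I$, with normalized volumes. Suppose that $I$ omits $a+1$ of the $x_i$ and the $z_j$ with $j\in I'\neq\emptyset$. Then $\operatorname{vol}\Delta_I$ is the coefficient of $t^a$ in $\prod_{j\in I'}(1-d_jt)^{-1}$. The contribution $(-1)^m(N+1)$ of $\ol C_{\rm int}$ is exactly the missing term $I'=\emptyset$. So the total is the coefficient of $t^N$ in
$$
(1-t)^{N+1}\prod_j\frac{d_jt}{1-d_jt}.
$$
Replacing $t$ by $-t$ shows that this is $(-1)^n\int_Xc_n(X)$. $\blacksquare$

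\subsubsection{Lemma.}\label{split}
{\it The module $G_0$ is free, and it is an orthogonal sum $G_0^{\rm amb}\oplus P[\theta]$. Here $G_0^{\rm amb}$ consists of the classes of global $m$-forms, has rank $n+1$, and injects into $H(C_{\log})$. The space $P$ is spanned by the $1_\tau$ and has the dimension and parity of $P_X$. On $P$ the operator $\nabla$ vanishes and $S$ is constant.}

\proof Let $A$ and $\ol P$ be the images in $H(\ol C)$ of $H(\ol C_{\rm int})$ and of $P$. The map from $H^m(\ol C)$ to $H^m(\ol C_{\log}/\ol C_{\rm int})=(J/h^k)\Omega_{\log}$ factors through $H(\ol C_\partial)$. Its target has weights at most $k-1-m/2<0$, so it is zero. Hence $H(\ol C)$ is spanned by $A$ and the image of $H(\ol C_+)$. A class of negative weight in $H(\ol C_+)$ vanishes in $H(\ol C_\partial)$, so its image lies in $A$. Therefore $H(\ol C)=A+\ol P$.

The cycles $1_\tau$ are compact and of positive codimension, so they are orthogonal to $m$-forms. It follows that the sum is direct and that $S$ is non-degenerate on $A$. Now $C_{\rm int}$ consists of the logarithmic forms vanishing on the toric boundary, so pairing with it factors through $C_{\log}$. Hence $A$ injects into $J\Omega_{\log}$. Its image $h^kJ\Omega_{\log}$ has dimension $n+1$.

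By Lemma \ref{pieces}, $G_0$ is finitely generated. It has no torsion at $\theta=0$, since all classes of $H(\ol C)$ lift. It has none elsewhere, since it carries a connection. The quotient by $G_0^{\rm amb}+\bC[\theta]P$ also carries a connection and vanishes at $\theta=0$, so it is zero. Flatness makes $S$ constant on $P$. An element of $P\cap\theta G_0$ is then orthogonal to everything, so $P=\ol P$. The injectivity of $G_0^{\rm amb}\to H(C_{\log})$ follows from injectivity modulo $\theta$. Finally, $P$ lies in even degrees and $\Omega$ has degree $m\equiv n\pmod 2$. This gives the parity, and Lemma \ref{pieces}(iv) gives the dimension. $\blacksquare$

\subsection{Birkhoff problem.}
We now compute the connection on $G_0^{\rm amb}$.

\subsubsection{Lemma.}\label{amb}
{\it There is an isomorphism $G_0^{\rm amb}\simeq A_X[\theta]$ which respects $\nabla$ and sends $[\Omega]$ to $e$. For non-negative $a,b$ we have
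\begin{equation}\label{mono}
[x^az^b\Omega]=\theta^{|a|+|b|}\prod_i\vartheta(\vartheta+1)\cdots(\vartheta+a_i-1)\prod_j(d_j\vartheta-1)\cdots(d_j\vartheta-b_j)\,[\Omega].
\end{equation}}

\proof We may compute in $H(C_{\log})[\theta^{-1}]$. Let $\alpha=\theta^{-\sum a_i-\sum b_j}x^az^b\Omega$, where we allow $b_j=-1$. The relations $[\dd\iota_\xi\alpha]=0$ for invariant fields $\xi$ say that there is a class $\beta$ with
$$
\theta^{-1}[x_i\alpha]=\beta+a_i[\alpha],\qquad \theta^{-1}[z_j\alpha]=d_j\beta-(b_j+1)[\alpha].
$$
Substituting into the formula for $\nabla$ gives $\beta=\vartheta[\alpha]$. This proves \eqref{mono}, as well as $[\Omega]=\prod(d_j\vartheta)\,[\theta^k\Omega_{\log}]$. Multiplying $\theta^k\Omega_{\log}$ by the equation of $Z_0$ now shows that \eqref{ode} annihilates $[\Omega]$. Hence the $\theta^i\vartheta^i[\Omega]$ with $i\leq n$ generate $G_0^{\rm amb}$, and they form a basis because the rank is $n+1$. $\blacksquare$

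\subsection{Pairing.}
By definition $S$ takes values in formal power series, so we have to bound its degree in $\theta$.

\subsubsection{Lemma.}\label{pair}
{\it The isomorphism of Lemma \ref{amb} takes $S$ to a constant multiple of the Poincar\'e pairing.}

\proof The pairing of two $m$-forms is computed in $C_{\rm int}\otimes C_{\log}$. The top term of $C_{\rm int}$ is the dualizing module of $Z_0$, and the trace of $Z$ factors through the trace of $Z_0$ with supports in $\operatorname{Spec}J$. All of this makes sense over $\bC[q]$, because $Z_0$ is a flat family of hypersurfaces with a torus action and $J$ is finite over $\bC[q]$. Give $x_i,z_j,\theta$ degree $1$ and $q$ degree $r$. For a homogeneous polynomial $F$, the series $S(\Omega,F\Omega)\in\bC[q][[\theta]]$ is then homogeneous of degree $\deg F+2k-m=\deg F-n$.

The class $H^i$ corresponds to some $F\Omega$ with $\deg F=i$. So $S(e,H^i)$ vanishes for $i<n$ and is constant for $i=n$. These values determine a flat pairing, since $e$ is cyclic for $\nabla$. $\blacksquare$

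\subsection{Canonical solution to the Birkhoff problem.}
Normalize $S$ by Lemma \ref{pair} and choose an isometry $P\simeq P_X$. We obtain an isomorphism $G_0\simeq H^*(X)[\theta]$ respecting $\nabla$, $S$ and $e$. The usual fundamental solution $1+O(\theta^{-1})$ of the quantum connection conjugates $\nabla$ to $\theta\partial_\theta+\theta^{-1}c_1(X)\cup{}-\cV$. By the hard Lefschetz theorem, the weight filtration of $c_1(X)\cup$ is the filtration by degree. Hence $T=H^*(X)$ is canonical in the sense of \ref{birk}. This proves part (ii) of the Theorem. We write $T=A\oplus P$ on both sides from now on.

\section{Frobenius manifold}

Until Section \ref{quadrics} we assume that
\begin{equation}\label{range}
n-2r/d_k\geq2 .
\end{equation}
The left side equals $\nu-1+r(1-2/d_k)$. So the assumption means that $\nu\geq3$, or that $X$ is a cubic with $n\geq4$. The remaining varieties are quadrics, cubic threefolds, and intersections of two quadrics.

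\subsection{Universal deformation.}
Put $\lambda=\wt\Omega=r/d-n/2\leq-1$. Let $\vartheta$ act on series as $r^{-1}\theta\partial_\theta$. Then \eqref{ode} has a unique formal solution $\theta^{r/d}\sum_{i\geq0}c_i\theta^{ri}$ with $c_0=1$. It defines a $\bC[\theta^{\pm1}]$-linear map $\ell\colon G\to\bC((\theta))$ with
$$
\ell(\Omega)=\sum c_i\theta^{ri},\qquad \ell(P)=0,\qquad \ell(\nabla\alpha)=(\theta\partial_\theta+\lambda)\ell(\alpha).
$$
The factors with $j=1$ in \eqref{mono} kill the terms with $di<b_1$. So $\ell(x^az^b\Omega)$ has order at least $v_1(x^az^b)$, and this is at least $\wt(x^az^b\Omega)-\lambda$. In particular,
\begin{equation}\label{top}
\ell(\alpha)\in\bC[[\theta]]\quad\text{for every global $m$-form $\alpha$ over $\bC[\theta^{\pm1}]$ of weight}\geq\lambda .
\end{equation}

\subsubsection{Lemma.}\label{strict}
{\it (i) If $\alpha\in\cC[\theta]$ and $\dd\alpha$ has weight $\geq1/2$, then $\dd\alpha=\dd\alpha'$ for some $\alpha'\in\cC[\theta]$ of weight $\geq0$.

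(ii) A cocycle $\alpha\in\cC[\theta^{\pm1}]$ of weight $\geq-1$ satisfies $\ell(\alpha)\in\bC[[\theta]]$ and $\pr_P\alpha\in\theta^{-1}P[\theta]$.}

\proof (i) If the lowest part of $\alpha$ has negative weight, it is a cocycle of the graded complex. By Lemma \ref{pieces}(i),(ii), it is cohomologous there to a global $m$-form. Such forms are $\dd$-closed. Subtracting one of them and a coboundary raises the weight of $\alpha$ without changing $\dd\alpha$. Weights are discrete, so finitely many steps suffice.

(ii) We work in $C[\theta^{-1}]$. By Lemma \ref{pieces}(ii), there is a polynomial $\varphi$ with roots $\geq-1$ such that $\varphi(\nabla)\alpha$ is exact in $C_\partial[\theta^{-1}]$. This complex is graded, so a primitive can be chosen of weight $\geq-3/2$. Hence $\varphi(\nabla)\alpha$ is cohomologous to an interior cocycle of weight $\geq-1$. By Lemma \ref{pieces}(i) we may take this cocycle to be an $m$-form. Therefore $\varphi(\theta\partial_\theta)\pr_P\alpha=0$, and $\varphi(\theta\partial_\theta+\lambda)\ell(\alpha)\in\bC[[\theta]]$ by \eqref{top}. Both claims follow from the position of the roots. $\blacksquare$

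\subsubsection{Lemma.}\label{bound}
{\it Let $\cG$ be the lattice of the universal deformation. There is an even function $u\in R$, with $u(0)=0$ and $du|_P=0$ at the origin, such that $\cG'=e^{u/\theta}\cG$ satisfies}
$$
\ell(\cG')\subset R[[\theta]],\qquad \pr_P\cG'\subset\theta^{-1}P\otimes R[[\theta]].
$$

\proof Let $w_0=z_1\cdots z_k$. We have $v(ww')\geq v(ww_0)+v(w')-\max_jv_j(w_0)$, and $\max_jv_j(w_0)=k+r/d_k$. So for a polyvector cochain $\eta$,
$$
\wt(\eta\alpha)\geq\wt(\eta\Omega)+\wt\alpha+n/2-r/d_k .
$$
By \eqref{range}, multiplication by $\eta/\theta$ does not lower weights if $\eta\Omega$ has weight $\geq0$. Neither does multiplication by $W^i/\theta$ for $i\geq1$.

Put $\gamma_0=\sum_{i=1}^nt_iW^i$. We construct a series $\gamma_1$, with $\gamma_1\Omega$ of weight $\geq0$, such that $e^{-(\gamma_0+\gamma_1)/\theta}\Omega$ is a cocycle. For its linear term take cocycles of weight $\geq0$ representing a basis of $P$, with new variables as coefficients.

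Suppose that $\dd(e^{-(\gamma_0+\gamma_1)/\theta}\Omega)$ vanishes below order $l$ in the variables. Its part of order $l$ is $o/\theta$, where $o$ has coefficients in $\cC[\theta]$, because $d$ is an operator of second order on $\fg$. Moreover $o=\dd\beta$, where $\beta$ is the part of order $l$ of
$$
\theta\,e^{-\gamma_0/\theta}(e^{-\gamma_1/\theta}-1)\,\Omega .
$$
This expression has weight $\geq0$. So $o$ has weight $\geq1/2$, and it is exact in $\cC[\theta]$ because $G_0$ has no torsion. By Lemma \ref{strict}(i), $o=\dd(\eta\Omega)$ with $\eta\Omega$ of weight $\geq0$. Adding $\eta$ to $\gamma_1$ completes the inductive step.

With one more variable $u$, the deformation $u+\gamma_0+\gamma_1$ is universal. The lattice $\cG'$ is generated by $e^{-(\gamma_0+\gamma_1)/\theta}\Omega$ and $\theta$ times its derivatives. This cocycle is the sum of the $m$-form $e^{-\gamma_0/\theta}\Omega$, of weight $\geq\lambda$, and a cocycle of weight $\geq-1$. Now apply \eqref{top} and Lemma \ref{strict}(ii). $\blacksquare$

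\subsection{The product.}
Write the flat coordinate as $(t,\pp)\in A\oplus P$, and regard $\pp$ also as the radial vector field of $P$. Let $s$ be the quadratic form $\frac12g(\pp,\pp)$. In the odd case we fix its sign by requiring $\partial_e\partial_s\Phi=1$, as in \cite{Hu1}. Denote the potential of $f$ by $\Phi^f$.

\subsubsection{Lemma.}\label{product}
{\it (i) $\Phi^f$ is a series in $t$ and $s$, and the $P$-component of its gradient is $u\pp$. The form $\chi=du$ is a character of the product, and $\chi(E)=u$.

(ii) If $\nu\geq3$, then the ideal $(\ker\chi)^2$ is freely generated over $R$ by $h^2,\dots,h^n$, where $h=E-ue$.}

\proof (i) The series $e^{u/\theta}\pr_P\zeta$ contains only negative powers of $\theta$, and has at most a simple pole by Lemma \ref{bound}. Hence
\begin{equation}\label{periods}
\pr_P\zeta=-e^{-u/\theta}\pp/\theta,\qquad \ell(\zeta)=e^{-u/\theta}(\ell_0+O(\theta)),
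\end{equation}
where $\ell_0$ is a unit. The first equation gives the gradient. It shows that $\Phi^f$ is invariant under the isometries of $P$, so $\Phi^f$ depends on $\pp$ only through $s$. Inserting the second equation into \eqref{zeta} gives the claims about $\chi$.

(ii) We construct vector fields which preserve $\circ$ and $u$ and span $P$ at the origin. Define $\hat\sigma$ by $S(\hat\sigma,\cdot)=\ell$. For $p\in P$ consider the constant operator
$$
B\alpha=\ell(\alpha)\,p+S(p,\alpha)\,\hat\sigma .
$$
(If $P$ is odd, multiply $p$ by an auxiliary odd constant.) By self-duality, $\hat\sigma\in\cG'$. Put $\hat p=p-g(p,\pp)\hat\sigma/(\ell_0\theta)$. By \eqref{periods}, the form $S(\hat p,\cdot)=S(p,\cdot)+g(p,\pp)\ell/(\ell_0\theta)$ has no pole on the generators $e^{u/\theta}\theta\partial_a\zeta$. So $\hat p\in\cG'$. Since $B\alpha=\ell(\alpha)\hat p+S(\hat p,\alpha)\hat\sigma$, the operator $B$ preserves $\cG'$, and hence $\cG$.

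Write $B=B_0+\theta B_1+\dots$ in the basis $\theta\partial_a\zeta$. As $B$ commutes with all $\partial_a$, we get $[a\circ,B_0]=0$ and $\partial_aB_0=[a\circ,B_1]$. The first equation gives $B_0=\eta\,\circ$ for a vector field $\eta$, with $\eta(0)=p$. For flat $a,b$ the second gives
$$
(\partial_\eta\circ)(a,b)+\partial_a\eta\circ b=a\circ B_1b-B_1(a\circ b),\qquad \partial_a\eta=a\circ B_1e-B_1a .
$$
It follows that
$$
\Lie_\eta(\circ)(a,b)=(\partial_\eta\circ)(a,b)+\partial_a\eta\circ b+a\circ\partial_b\eta-\partial_{a\circ b}\eta=0.
$$
Next, $\nabla\hat\sigma=-\lambda\hat\sigma$, so $\ell(\hat\sigma)$ is a multiple of $\theta^{-2\lambda}$, with $-2\lambda\geq2$. Hence $\ell(B\cG')\subset\theta R[[\theta]]$, which says that $\eta(u)=0$.

These fields $\eta$ and the powers of $E$ span the tangent module. By \eqref{vir} they all preserve $\ker\chi$ and its square. Lemma \ref{free} shows that $(\ker\chi)^2$ is a direct summand, so it is enough to find a basis at the origin. There $A$ is generated by $h$, with a relation $h^\nu(h^r-\mathrm{const})=0$. Moreover $h\circ P=0$, and $P\circ P$ is spanned by $\grad u$. This vector lies in $A$ and is killed by $h$, so it is divisible by $h^{\nu-1}$. Since $\nu\geq3$, the claim follows. $\blacksquare$

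\subsection{Comparison.}\label{comp}
Let $\Phi^X$ be the potential of $QH(X)$. Under \eqref{range}, the monodromy of a Lefschetz pencil through $X$ is Zariski dense in the isometry group of $P$. This follows from \cite[4.4.1, 4.4.9]{De}, since $P_X$ is not of a single Hodge type; see \cite{Hu1}. So both potentials have the form $\Phi=\sum\Phi_l(t)s^l/l!$. Note that $s$ is nilpotent if $n$ is odd.

The following constructions apply to any potential of this form. The eigenvector $\sigma$ was used, at $s=0$, in \cite{Hu1}. Choose isotropic $p,p'\in P$ with $g(p,p')=1$, and let $M'$ be the Frobenius submanifold on which $\pp$ is orthogonal to both. On $M'$ put $u=\partial_s\Phi$, $\chi=du$ and $\sigma=\grad u$. Then, for $a$ tangent to $M'$,
$$
a\circ p=\chi(a)\,p,\qquad p\circ p'=\sigma,\qquad p\circ p=0 .
$$
So $\chi$ is a character, $a\circ\sigma=\chi(a)\sigma$, and $\chi(\sigma)=0$. For our two potentials homogeneity gives $E(u)=u$.

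The terms $\Phi_0^X$ and $\Phi_0^f$ agree by \ref{frob}, since $e$ is cyclic for $\cU$ on $A$. The terms $\Phi_1=u|_{s=0}$ agree because they solve $E^i(u)=u^i$, $u(0)=0$. Suppose that $\Phi^X\neq\Phi^f$. Let $l\geq2$ be the first index with
$$
\varepsilon=\Phi_l^X-\Phi_l^f\neq0,\qquad s^l\neq0 .
$$
We derive a contradiction, first for $\nu\geq3$.

Let $\cA$ be the algebra spanned by the ambient vector fields and $\pp$ on $M'$, modulo $s^{l-1}$. It is free over $\bC[[t]][s]/(s^{l-1})$. This holds in the odd case too, because $s^l\neq0$ implies that $s^{l-2}\pp\neq0$ on $M'$. Put $\fm=\ker\chi\subset\cA$, and let $\fn$ be the kernel of $\chi$ in the ambient tangent algebra along $\pp=0$. We write $[a]$ for the class of $a-\chi(a)e$ in $\fm/\fm^2$ or in $\fn/\fn^2$.

The product of $\cA$ and the character $\chi$ are the same for both potentials, since the term $\varepsilon s^l$ changes them by multiples of $s^{l-1}$. But $\sigma$ contains the term $(\partial_s^2\Phi)\pp$, so it changes by $\kappa s^{l-2}\pp$ with $\kappa=\pm\varepsilon/(l-2)!$. Lemma \ref{product}(ii) shows that $[\sigma]=0$ for $\Phi^f$. For $\Phi^X$ it therefore gives:
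\begin{equation}\label{defect}
\fm/\fm^2\ \text{is free of rank two},\qquad [\sigma]=\kappa\,s^{l-2}[\pp].
\end{equation}
The classes $[E]$ and $[\pp]$ form a basis.

By \eqref{vir} and Lemma \ref{free}, all $\fn^i/\fn^{i+1}$ are free. Hence the factor of the ambient algebra at $\chi$ is $\bC[[t]][h]/(h^\nu)$, and $\sigma$ generates its socle. Define a unit $\rho$ by $h^{\nu-1}\equiv\rho\sigma\pmod{\fn^\nu}$, and put $\Theta=\kappa\rho^{l-1}$.

\subsubsection{Lemma.}\label{transport}
{\it Let $c=1+(l-1)(\nu-3)>0$. For every ambient vector field $a$ we have
\begin{equation}\label{Theta}
a(\Theta)\,[E]=c\,\Theta\,[a]\qquad\text{in }\fn/\fn^2 .
\end{equation}
In particular, $\varepsilon\neq0$ implies $\Theta(0)\neq0$.}

\proof It is enough to treat $a=\varphi(E)$. Let $b$ be the coefficient of $\pp$ in this field, and abbreviate $\varphi'(u)$ to $\varphi'$. Along $M'$ we have $[a,p]=-bp$, $[a,p']=-bp'$ and $a(s)=2bs$. So \eqref{vir} gives $[a,\sigma]=(\varphi'-2b)\sigma$. Also $[a,\pp]\in s\cA$. Applying $\Lie_a$ to \eqref{defect}, we find at $s=0$
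$$
a(\kappa)=(\varphi'-2(l-1)b)\,\kappa .
$$
Again by \eqref{vir}, $[a,h]\in\fn^2$, and so $[a,h^{\nu-1}]\equiv(\nu-2)\varphi'h^{\nu-1}\pmod{\fn^\nu}$. This gives
$$
a(\rho)=((\nu-3)\varphi'+2b)\,\rho .
$$
Thus $a(\Theta)=c\varphi'\Theta$, while $[a]=\varphi'[E]$. A solution of this linear system which vanishes at the origin vanishes identically. $\blacksquare$

\subsubsection{Lemma.}\label{blow}
{\it We have $\Theta(0)=0$.}

\proof See Appendix B. $\blacksquare$

\smallskip
This contradiction proves part (iii) of the Theorem for $\nu\geq3$.

\subsection{Cubics.}
Let $X$ be a cubic with $n\geq4$, so that $r=n-1$. At the origin, $H^{\circ(n-1)}=H^{n-1}+6q$ by \cite{Be}, and $\sigma=(H^{\circ n}-27qH)/3$.

At $t=0$ the ambient part of $\zeta$ is $e+s\sigma/\theta^2+O(s^2)$, and $u=\Phi_2^f(0)s+O(s^2)$. So \eqref{periods} gives $\ell(\sigma)=-\Phi^f_2(0)\theta+O(\theta^2)$. In $A[\theta]$ we have
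$$
H=\theta\vartheta e,\qquad H^{\circ(n-1)}=\theta^r\vartheta^re,\qquad H^{\circ n}=\theta(\vartheta-1)H^{\circ(n-1)}+6q\theta e .
$$
Modulo $\theta^2$ this gives $\ell(H)=\theta/3$ and $\ell(H^{\circ n})=6q\theta$. Hence $\Phi_2^f(0)=q$. Hu \cite{Hu1} proved that $\Phi_2^X(0)=q$ as well.

The statements that $\chi$ is a character and that $\chi(\sigma)=0$ are the reduced WDVV equations of \cite{Hu1}. With ambient indices they read
$$
\Phi_{abi}g^{ij}\Phi_{sj}+2s\Phi_{sab}\Phi_{ss}=\Phi_{sa}\Phi_{sb},\qquad \Phi_{si}g^{ij}\Phi_{sj}+2s\Phi_{ss}^2=0
$$
on $M'$. Comparing the coefficients of $s^{l-1}$ for the two potentials, we get
$$
(a\circ b)(\varepsilon)=-2(l-1)u_{ab}\,\varepsilon\quad(a,b\in\fn),\qquad \sigma(\varepsilon)=-2(l-1)\Phi_2\,\varepsilon\quad(l\geq3).
$$
In addition $e(\varepsilon)=0$ and $E(\varepsilon)=r\beta\varepsilon$, where $r\beta=1+(l-1)(n-2)$. Since $e$, $E$ and $\fn^2$ span the ambient fields, $\varepsilon\neq0$ implies $\varepsilon(0)\neq0$. In particular $l\geq3$.

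At the origin take $a=H$ and $b=H^{\circ(n-1)}$. Homogeneity gives $u_{ab}=\chi(H^{n-1})=-6q$, and so $\sigma(\varepsilon)=(4(l-1)-9\beta)q\varepsilon$. The second equation now forces $3\beta=2(l-1)$. This is impossible, because $\beta>(l-1)(n-2)/(n-1)\geq\frac23(l-1)$.

\subsection{Quadrics.}\label{quadrics}
For an odd-dimensional quadric $P=0$, and (iii) follows from (ii) and \ref{frob}. For an even-dimensional one $P=\bC p$ and $\cU p=0$. The initial conditions then determine the algebra $T$, except for the coefficient of $p$ in $p\circ p$. On $X$ this coefficient vanishes by monodromy.

On $Z$, multiply all coordinates by a primitive $n$-th root of unity $\varpi$, and multiply $a$-forms by $\varpi^{-a}$. This is an automorphism of $\ol C$. It acts by $\varpi^{1-m}$ on $\Omega$ and by $\varpi^{-m/2}$ on $P$, which has degree $m$ by duality. The induced automorphism of the algebra $T$ preserves $A$ and multiplies $p$ by $\varpi^{n/2}=-1$. So the coefficient vanishes here too.

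The common algebra is semisimple. A semisimple germ is determined by its Frobenius algebra, Euler vector and grading at one point, even if $\cU$ has multiple eigenvalues \cite[Th.~1 and Sec.~8]{Te}. This completes the proof of the Theorem. $\blacksquare$

\appendix

\section{Proof of Lemma \ref{knorrer}}

This is a form of Kn\"orrer periodicity. Locally on $\cY$ we have $W=f+\sum\lambda_j\phi_j$, where the $\lambda_j$ are fibre coordinates. So the critical loci of $W$ and $f$ are isomorphic. Let $\Sigma\subset Z$ be the preimage of $Y$. We push all sheaves forward to $\cY$.

\subsection{Forms.}
Consider the maps
$$
\Omega_Y^\bullet[-2k]\longrightarrow\mathcal H^k_\Sigma(\Omega_Z^\bullet)[-k]\simeq R\Gamma_\Sigma\Omega_Z^\bullet\longrightarrow\Omega_Z^\bullet ,
$$
where the first is the Gysin map $\alpha\mapsto\alpha\wedge\bigwedge d\phi_j/\phi_j$. They commute with $\dd$ and $\nabla$. The last map is a quasi-isomorphism over $\bC[\theta]$, because $\theta\partial_{\lambda_j}-\phi_j$ is invertible where $\phi_j\neq0$.

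The first is one as well. In the transversal directions we have a Koszul complex on $\mathcal H^k_Y(\cO_\cY)[\lambda,\theta]$. The operators $\theta\partial_{\phi_j}-\partial_{\phi_j}f-\lambda_j$ eliminate the variables $\lambda_j$. The remaining operators then act as $-\phi_j$, and their cohomology is $\cO_Y[\theta]$.

The contractions of $\Omega$ with products of the fields $\phi_j^{-1}\partial_{\lambda_j}$ form a cocycle in $R\Gamma_\Sigma$ lifting $\Omega$. Its last component is the image of $\pm\omega$.

\subsection{Pairings.}
Degenerate $\cY$ to the normal bundle of $Y$, rescaling $\lambda_j$ inversely to $\phi_j$. The family is trivial away from the special fibre, its critical locus is proper over the base, and the Gysin map extends. We may therefore compute the pairing on the special fibre. There $Z$ is a vector bundle over $Y$, and the Gysin map is multiplication by a Thom class for $\sum\lambda_j\phi_j$. By the projection formula, it multiplies $S$ by an element of $\mathbb H^0(Y,(\Omega_Y^\bullet[[\theta]],\theta d))=\bC[[\theta]]$. Both pairings are flat and non-degenerate, so this element is a non-zero constant.

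\subsection{Deformations.}
Let $\mathcal I$ be the ideal of polyvector fields generated by the $\phi_j$ and the $\partial_{\lambda_j}$. The quotient is $\cO_\Sigma\otimes\bigwedge T_\cY|_Y$. Let $\mathcal N$ be the preimage of $\bigwedge T_Y$. It contains $W$ and is closed under the Schouten bracket.

Since $[W,\partial_{\lambda_j}]=\pm\phi_j$, the ideal $\mathcal I$ is acyclic. Since $[W,\partial_{\phi_j}]=\pm(\lambda_j+\partial_{\phi_j}f)$, the inclusion of $\bigwedge T_Y$ into the quotient is a quasi-isomorphism. So both maps in
$$
{\textstyle\bigwedge}T_Y\longleftarrow\mathcal N\longrightarrow{\textstyle\bigwedge}T_Z
$$
are quasi-isomorphisms, and the first is surjective. A universal Maurer-Cartan element on $Y$ thus lifts to $\mathcal N$ and gives a universal one on $Z$. The ideal $\mathcal I$ annihilates the image of the Gysin map. Hence the maps of A.1 commute with $e^{-\gamma/\theta}$ and identify the two lattices. $\blacksquare$

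\section{Proof of Lemma \ref{blow}}

We assume that $\Theta(0)\neq0$ and transfer $\Theta$ to another Fano variety. There it will be regular along a divisor on which \eqref{Theta} forces a pole.

\subsection{Setup.}
By deformation invariance we may assume that the last $k-1$ equations of $X$ define a smooth variety $V$; if $k=1$, then $V=\bP^N$. Let $B$ be the blow-up of $V\times\bP^1$ along $X\times0$, with exceptional divisor $\mathcal E$. Let $L$ be the class of $V\times\mathrm{pt}$, and put $D=dH+L-\mathcal E$.

The variety $B$ is a complete intersection of classes $D,d_2H,\dots,d_kH$ in a toric $\bP^1$-bundle over $\bP^N\times\bP^1$. The two fibre coordinates have classes $D-dH$ and $D-L$, and the nef cone is spanned by $H,L,D$. We have $c_1(B)=rH+L+D$, so $B$ is Fano. Let $Q_H,Q_L,Q_D$ be the Novikov variables. By homogeneity we may set $Q_D=1$.

We have $H^*(B)=A_B\oplus P\oplus(P_V\otimes H^*(\bP^1))$, where $A_B$ is generated by $H,L,D$. Consider a formal map from $A_B\oplus P$ to the last summand which is equivariant for the monodromy of the pairs $(V,X)$. Varying $X$ in a fixed $V$ shows that it depends on $\pp$ only through $s$. Its values are then monodromy invariant, hence zero. Applying this to the gradient of the potential, we see that $A_B\oplus P$ is a Frobenius submanifold. Its potential has the form considered in \ref{comp}, so $\cA$, $\chi$, $\sigma$, $\fm$ and $\fn$ are defined for it. Here we put $h=E-\chi(E)e$.

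\subsection{Transfer.}
We use Iritani's theorem \cite[Th.~1.1, Cor.~1.2]{Ir1}. In our case it gives a formal isomorphism $(\tau,\varsigma)\colon H^*(B)\to H^*(V\times\bP^1)\times H^*(X)$ over $\bC[[Q_H,Q_L]]$ which preserves the quantum products and the Euler fields. The Novikov variable of $X$ becomes $Q_H$. The isomorphism is determined by Gromov-Witten invariants, restriction maps and Chern classes \cite[Sec.~5.8]{Ir1}, so it is monodromy equivariant; compare \cite{Ir2}.

The product of $X$ does not depend on the coordinate along $e$, and it depends on the coordinate $t_1$ along $H$ only through $Q_He^{t_1}$. After adjoining a root of $Q_H$, we can use homogeneity to bring this quantity close to $q$. This multiplies the other coordinates by positive powers of $Q_H$. Hence series on $QH(X)$ can be evaluated on $\varsigma$. The rescaling changes $\kappa$ and $\rho$ only by non-zero constants, and preserves \eqref{defect} and \eqref{Theta}. Since $\Theta$ is a unit, $\varsigma^*\Theta$ does not vanish at the origin of $H^*(B)$.

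By equivariance, the restriction of $\varsigma$ to $A_B\oplus P$ has primitive part $b\,\pp$, where $b(t,s)$ is a unit. Thus $\varsigma^*s=\pm b^2s$. The differential $d\varsigma$ is the projection onto a direct factor of the algebra. It respects $\chi$, sends $\sigma$ to $\pm b^2\sigma$, and sends $\pp$ to $\pp$ modulo $s$. Therefore \eqref{defect} holds for $B$, the ambient factor at $\chi$ is generated by $h$ and has length $\nu$, and
$$
\kappa_B=\pm b^{2l-2}\varsigma^*\kappa,\qquad \rho_B=\pm b^{-2}\varsigma^*\rho .
$$
So $\Theta_B=\kappa_B\rho_B^{l-1}=\pm\varsigma^*\Theta$ satisfies \eqref{Theta}.

Now set the ambient coordinates of $B$ to zero. The structure constants of $\cA$, and the coefficients of $\chi$ and $\sigma$, are polynomials in $Q_H$, $Q_L$ and $s$. The properties above are unaffected by extension of the ground field, so they hold over $\bC(Q_H,Q_L)$. In particular, $\Theta_B$ is a non-zero rational function.

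\subsection{Small quantum cohomology of $B$.}
Write $(a)_i=\prod_{j\leq i}(a+jz)/\prod_{j\leq0}(a+jz)$. Apart from the usual exponential factor, the $I$-function of $B$ is
$$
\sum_{\alpha,\beta,\gamma\geq0}Q_H^\alpha Q_L^\beta Q_D^\gamma\,
\frac{(D)_\gamma\prod_{j\geq2}(d_jH)_{d_j\alpha}}{(H)_\alpha^{N+1}(L)_\beta^2\,(D-dH)_{\gamma-d\alpha}(D-L)_{\gamma-\beta}}=1+\frac{Q_D}{z}+O(z^{-2}).
$$
By \cite{Gi2} it equals $e^{Q_D/z}$ times the $J$-function. The recursions for its coefficients give differential operators which annihilate it. Their boundary cases hold because $H^{n+2}=L^2=(D-dH)(D-L)=0$ in cohomology. Put $Q_D=1$ and $y=D+1$. The symbols of these operators give the quantum relations
\begin{equation}\label{rel}
H^{n+2}=c'Q_H(y-dH)^dH^{\nu-d+1},\qquad L^2=Q_L(y-L),\qquad (y-dH)(y-L)=y,
\end{equation}
where $c'=\prod_{j\geq2}d_j^{d_j}$.

Only curves with $c_1=1$ and $L\neq0$ contribute to $\chi(L)$. These are the strict transforms of the lines $x\times\bP^1$ with $x\in X$. They are unobstructed and meet $\mathcal E$ once. So their two-point invariant on $P$ is the Poincar\'e pairing of $X$, which is the negative of that of $B$. Hence $\chi(L)=-Q_L$, and \eqref{rel} gives $\chi(y)=\chi(H)=0$.

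Put $x=1-Q_L^{-1}$. Linearizing the last two relations at $\chi$, we find in $\fn/\fn^2$
\begin{equation}\label{lin}
[L]=-[y],\qquad d\,[H]=x\,[y],\qquad [E]=\frac rd\,x\,[y].
\end{equation}

\subsection{Regularity at $x=0$.}
Let $\Lambda=\bC(Q_H)[[x]]$. By \eqref{lin} and Nakayama's lemma, $[y]$ and $[\pp]$ generate $\fm/\fm^2$ over $\Lambda[s]/(s^{l-1})$. By \eqref{defect} there is no relation between them after inverting $x$, so there is none at all. They thus form a basis, and $\kappa_B\in\Lambda$.

Let $A'$ be the local factor of $A_B\otimes\Lambda$ through which $\chi$ factors. In $A'$ the ideal $\fn$ is generated by $y$, and $y-L$ is a unit. Put $y'=1-(y-L)^{-1}$, so that $\chi(y')=x$. The third relation in \eqref{rel} gives $dH=yy'$, and shows that $y-dH$ is a unit multiple of $y$. The first relation then gives
$$
y^{\nu+1}\,y'^{\,\nu-d+1}=0 .
$$
After inverting $x$, the algebra $A'$ splits into two factors. One is the factor of length $\nu$ at $\chi$. On the other $y$ is invertible, so $y'^{\,\nu-d+1}$ vanishes there, and so does $\sigma$. Using \eqref{lin} on the first factor, we obtain
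$$
\rho_B\,\sigma=(r/d)^{\nu-1}\,x^{d-2}\,y^{\nu-1}\,y'^{\,\nu-d+1}\in A' .
$$
Since $g(\sigma,e)=1$, it follows that $\rho_B\in\Lambda$. Hence $\Theta_B\in\Lambda$.

\subsection{Conclusion.}
By the divisor equation, the flat field $L$ acts on $\Theta_B$ as $Q_L\partial_{Q_L}=(1-x)\partial_x$. So \eqref{Theta} and \eqref{lin} give
$$
x(1-x)\,\partial_x\Theta_B=-\frac{cd}{r}\,\Theta_B .
$$
A non-zero solution has order $-cd/r<0$ at $x=0$. This contradicts $\Theta_B\in\Lambda$. $\blacksquare$

\end{document}
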